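\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\bx}{{\bf x}}
\newcommand{\bm}{{\bf m}}
\newcommand{\one}{{\bf 1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\id}{\operatorname{id}}

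\begin{document}

\title[Kazhdan--Lusztig characters and permutation bases]
{Young expansion of Kazhdan--Lusztig characters\\ and permutation bases for Hessenberg varieties in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haiman proved that the character of a Kazhdan--Lusztig basis element of the Hecke algebra of $S_n$ is Schur positive, and conjectured that it is $h$-positive. For codominant permutations this is the $e$-positivity of chromatic quasisymmetric functions. We prove a local form of the conjecture for all permutations. For every $e\ge2$, the character expands, with coefficients in $\NN[q]$, in the characters of the Young modules at a primitive $e$th root of unity. These are the indecomposable summands of the permutation modules.

On the chromatic side, we turn the linear relations among chromatic quasisymmetric functions into isomorphisms of lattices. It follows that the cohomology of every regular semisimple Hessenberg variety of type $A$ has a basis permuted by the dot action, over the $p$-adic integers and over any field. Haiman's conjecture itself remains open.
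\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a graph $G$ on $[n]=\{1,\dots,n\}$, Shareshian and Wachs \cite{SW} defined the \emph{chromatic quasisymmetric function}
\[
X_G(\bx;q)=\sum_{\kappa}q^{{\rm asc}(\kappa)}x^{\kappa}.
\]
Here $\kappa$ runs over the proper colorings of $G$, and ${\rm asc}(\kappa)$ counts the edges $\{i<j\}$ with $\kappa(i)<\kappa(j)$. Refining a conjecture of Stanley and Stembridge \cite{S1,SS}, they predicted that $X_G(\bx;q)$ is $e$-positive and $e$-unimodal when $G$ is the incomparability graph of a natural unit interval order. Huh, Nam and Yoo \cite{HNY} proved this for melting lollipop graphs by iterating a local linear relation. Abreu and Nigro \cite{AN} then showed that such relations determine $X_G(\bx;q)$ from its values on unions of complete graphs. The case $q=1$ was settled by Hikita \cite{Hik}, and positivity over $\NN[q]$ was recently obtained in \cite{OA}.

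Behind this positivity lies a more general statement about Hecke algebras. Each $\omega X_G(\bx;q)$ is the character $F_w$ of the Kazhdan--Lusztig basis element of some permutation $w$ \cite{CHSS}. Haiman \cite{Hai} proved in 1993 that $F_w$ is Schur positive for every $w\in S_n$, and conjectured that it is $h$-positive. The coefficients indexed by hooks are now known to be nonnegative (see \cite{McN1} for $q=1$ and \cite{Hook} in general), and a computer verification for $n\le10$ is reported in \cite{McN2}.

There is also a geometric statement behind it. The function $\omega X_G(\bx;q)$ is the graded character of the dot action on the cohomology of a regular semisimple Hessenberg variety \cite{BC,GP}. So $e$-positivity says that this cohomology, with complex coefficients, has a basis permuted by $S_n$. Such bases have been constructed for special graphs, for instance for lollipops \cite{CP}. In positive characteristic a representation is not determined by its character, and $e$-positivity alone does not decide whether a permutation basis exists.

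In this work we study both statements through the indecomposable summands of permutation modules. At a primitive $e$th root of unity, the permutation module with character $h_\la$ splits into \emph{Young modules}. Their characters $y^{(e)}_\nu$ form a basis of the symmetric functions of degree $n$, and
\[
h\text{-positive}\ \Longrightarrow\ y^{(e)}\text{-positive}\ \Longrightarrow\ \text{Schur positive}.
\]
Our main result, Theorem \ref{thm:main}, is that
\begin{equation}\label{eqn:intro}
F_w\ \in\ \sum_{\nu\vdash n}\NN[q]\;y^{(e)}_\nu\qquad\text{for all $w\in S_n$ and all $e\ge2$.}
\end{equation}
The case $e>n$ is Haiman's Schur positivity, and the cases $e\le n$ are strictly stronger statements in the direction of his conjecture. For example, \eqref{eqn:intro} implies that for every $w$ and $m$, the coefficients of those $h_\la$ with $\la_1\le m$ add up to a polynomial in $\NN[q]$. On the geometric side, Theorem \ref{thm:hess} shows that the cohomology of every regular semisimple Hessenberg variety is a direct sum of Young permutation modules, over $\ZZ_p$ and over any field.

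We do not prove Haiman's conjecture. The conditions \eqref{eqn:intro} do not formally imply it (see the Appendix), and we prove nothing about unimodality.

The proof of \eqref{eqn:intro} uses a trace of singular Soergel bimodules that is twisted by the grading. The idea of twisting a categorical trace in this way is due to Beliakova, Putyra and Wehrli \cite{BPW}. The untwisted trace was related to symmetric functions by Queffelec and Rose \cite{QR} and by Gorsky and Wedrich \cite{GW}. Our contribution is to specialize the twist at a root of unity and to pair the result with an arbitrary module of the $q$-Schur algebra.

The paper proceeds as follows. Section \ref{sec:pre} fixes notation and states the results that we quote. In Section \ref{sec:trace} we construct the twisted trace and establish its cyclic property. Section \ref{sec:young} contains the proof of \eqref{eqn:intro} and some explicit inequalities that follow from it. In Section \ref{sec:hess} we treat Hessenberg varieties. The final section compares the different positivity conditions in a small case.

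\section{Preliminary}\label{sec:pre}

We write $m_\la,e_\la,h_\la,p_\la,s_\la$ for the usual bases of symmetric functions, $\langle\ ,\ \rangle$ for the Hall inner product, and $K_{\nu\mu}$ for the Kostka numbers. We put $\NN=\{0,1,2,\dots\}$ and $q=v^2$.

\subsection{Kazhdan--Lusztig characters}

Let $\cH$ be the Hecke algebra of $S_n$ over $\ZZ[v^{\pm1}]$, with $(T_s-q)(T_s+1)=0$. Let $\{C'_w\}$ be its Kazhdan--Lusztig basis, so that $C'_s=v^{-1}(T_s+1)$. Over any field containing $\QQ(v)$, the algebra $\cH$ is split semisimple. Its irreducible characters are $\chi^\nu$ for $\nu\vdash n$, labelled so that $\chi^{(n)}(T_s)=q$. We define
\[
F_w=\sum_{\nu\vdash n}\chi^\nu\bigl(v^{\ell(w)}C'_w\bigr)\,s_\nu=\sum_{\la\vdash n}\phi^\la_w(q)\,h_\la .
\]
All the coefficients lie in $\ZZ[q]$, and $\phi^\la_w(q)=\langle F_w,m_\la\rangle$.

\begin{conj}[Haiman \cite{Hai}]\label{conj:haiman}
For all $w\in S_n$ and $\la\vdash n$, the polynomial $\phi^\la_w(q)$ has nonnegative and unimodal coefficients.
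\end{conj}

\subsection{Schur algebras and Young characters}\label{subsec:schur}

Let $\Lambda$ be the set of all $\mu\in\NN^n$ with sum $n$, and let $\varpi=(1,\dots,1)\in\Lambda$. For $\mu\in\Lambda$, let $S_\mu$ be the Young subgroup and $w_\mu$ its longest element. Put
\[
C'_\mu=C'_{w_\mu},\qquad \pi_\mu=v^{-\ell(w_\mu)}\sum_{u\in S_\mu}q^{\ell(u)}.
\]
Then $C'_\mu C'_\mu=\pi_\mu C'_\mu$, and
\begin{equation}\label{eqn:kostka}
\chi^\nu(C'_\mu)=\pi_\mu K_{\nu\mu}.
\end{equation}

The \emph{$q$-Schur algebra} \cite{DJ} is
\[
\cS=\bigoplus_{\la,\mu\in\Lambda}\cS(\la,\mu),\qquad \cS(\la,\mu)=C'_\la\cH\cap\cH C'_\mu .
\]
The product of $x\in\cS(\la,\mu)$ and $y\in\cS(\mu,\nu)$ is $x*y=xy/\pi_\mu$, and products with unmatched indices are zero. The element $C'_\mu$ of $\cS(\mu,\mu)$ is an idempotent, which we denote by $1_\mu$. Note that $\cS(\varpi,\varpi)=\cH$.

For $\zeta\in\CC^\times$, let $\cS_\zeta$ be the $\CC$-algebra obtained by setting $v=\zeta$. Its finite-dimensional modules are the polynomial representations of degree $n$ of quantum $GL_n$. The \emph{character} of such a module $L$ is
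\[
\ch L=\sum_{\mu\in\Lambda}\dim(1_\mu L)\,x^\mu ,
\]
which we regard as a symmetric function of degree $n$.

Suppose that $\zeta^2$ is a primitive $e$th root of unity, $e\ge2$. The simple modules $L^{(e)}(\nu)$ are indexed by $\nu\vdash n$, and $\ch L^{(e)}(\nu)$ equals $m_\nu$ plus terms that are lower in dominance order. We define the \emph{Young characters} $y^{(e)}_\nu$ as the dual basis:
\begin{equation}\label{eqn:young}
\bigl\langle y^{(e)}_\nu,\ \ch L^{(e)}(\rho)\bigr\rangle=\delta_{\nu\rho}.
\end{equation}
Writing $\Delta(\mu)$ for the Weyl module, whose character is $s_\mu$, we get
\[
h_\la=\sum_\nu\dim\bigl(1_\la L^{(e)}(\nu)\bigr)\,y^{(e)}_\nu,
\qquad
y^{(e)}_\nu=\sum_\mu\bigl[\Delta(\mu):L^{(e)}(\nu)\bigr]\,s_\mu .
\]
The first identity records how the $q$-permutation module of type $\la$ decomposes into Young modules \cite{DJ,Don}. The coefficients in the second one are given by the Leclerc--Thibon canonical basis of the Fock space \cite{VV}. If $e>n$, then $y^{(e)}_\nu=s_\nu$.

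\subsection{Singular Soergel bimodules}

Let $R=\CC[x_1,\dots,x_n]$ with $\deg x_i=2$, and let $R^\mu$ be the ring of $S_\mu$-invariants. We denote by $\cB(\la,\mu)$ the category of singular Soergel $(R^\la,R^\mu)$-bimodules, and we use the following notation.
\begin{itemize}
\item For $X\in\cB(\la,\mu)$ and $Y\in\cB(\mu,\nu)$, we write $XY=X\otimes_{R^\mu}Y\in\cB(\la,\nu)$. The unit object is $\one_\mu=R^\mu$.
\item The bimodule $X\langle k\rangle$ is $X$ with all degrees raised by $k$.
\item The space of bimodule maps of degree $d$ is $\Hom^d(X,Y)$, and $\Hom^\bullet=\bigoplus_d\Hom^d$. It is finite-dimensional for each $d$ and zero for $d\ll0$.
\end{itemize}

The next proposition is Williamson's classification \cite{Wil}, together with its consequences under Soergel's conjecture. That conjecture holds over $\CC$; see \cite{EW}.

\begin{prop}\cite{Wil}\label{prop:soergel}
There are indecomposable bimodules $B_x\in\cB(\la,\mu)$, indexed by the double cosets $x\in S_\la\backslash S_n/S_\mu$, with the following properties.
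\begin{enumerate}
\item[(a)] Every object of $\cB(\la,\mu)$ is a finite direct sum of bimodules $B_x\langle k\rangle$, with uniquely determined multiplicities.
\item[(b)] The split Grothendieck group of $\cB(\la,\mu)$ is $\cS(\la,\mu)$. Under this identification $[X\langle1\rangle]=v[X]$, $[XY]=[X]*[Y]$ and $[\one_\mu]=1_\mu$. Moreover $[B_x]=C'_w$, where $w$ is the longest element of $x$.
\item[(c)] $\Hom^d(B_x,B_y)=0$ for $d<0$. The space $\Hom^0(B_x,B_y)$ is $\CC\cdot\id$ if $x=y$, and is zero otherwise.
\end{enumerate}
\end{prop}

\subsection{Natural unit interval orders and Hessenberg varieties}

A \emph{Hessenberg function} is a nondecreasing map $\bm:[n]\to[n]$ with $\bm(i)\ge i$. We set $\bm(0)=0$. The graph $G_\bm$ has the edges $\{i,j\}$ with $i<j\le\bm(i)$, and these are exactly the incomparability graphs of natural unit interval orders. The \emph{transpose} $\bm^t$ is obtained by relabelling each vertex $i$ as $n+1-i$. We write
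\[
X_{G_\bm}(\bx;q)=\sum_{\la\vdash n}\sum_{d\ge0}c_{\la,d}(\bm)\,q^d\,e_\la .
\]

\begin{thm}\cite[Theorem 1.1]{OA}\label{thm:OA}
All the integers $c_{\la,d}(\bm)$ are nonnegative.
\end{thm}

This theorem is used only in the last step of the proof of Theorem \ref{thm:hess}.

Let $\mathcal U$ be the space of complex $n\times n$ matrices with distinct eigenvalues. For $s\in\mathcal U$, the \emph{Hessenberg variety} $\Hess(s,\bm)$ consists of the complete flags $V_\bullet$ in $\CC^n$ with $sV_i\subseteq V_{\bm(i)}$ for all $i$. These varieties form a smooth projective family over $\mathcal U$, of pure relative dimension $\sum_i(\bm(i)-i)$. Their integral cohomology is torsion free and lies in even degrees \cite{DPS}.

The monodromy of the family factors through the map $\pi_1(\mathcal U)\to S_n$ that permutes the eigenvalues, and the resulting action is Tymoczko's \emph{dot action} \cite{BC}. Since the cohomology is torsion free, this holds with integer coefficients as well.

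\begin{defn}\label{def:triple}
Suppose that $i\in[n-1]$ and $j=\bm_1(i)$ satisfy
\[
\bm_1(i-1)<j<\bm_1(i+1)\qquad\text{and}\qquad\bm_1(j)=\bm_1(j+1).
\]
Let $\bm_0$ and $\bm_2$ be obtained from $\bm_1$ by changing the value at $i$ to $j-1$ and to $j+1$, respectively. We call $(\bm_0,\bm_1,\bm_2)$ and $(\bm_0^t,\bm_1^t,\bm_2^t)$ \emph{modular triples}. A function $f$ on Hessenberg functions satisfies the \emph{modular law} if, for every modular triple,
\[
(1+q)f(\bm_1)=f(\bm_2)+qf(\bm_0).
\]
\end{defn}

This is the local linear relation used in \cite{HNY}.

\begin{thm}\cite{AN}\label{thm:AN}
The function $\bm\mapsto X_{G_\bm}(\bx;q)$ satisfies the modular law. A function with values in a $\QQ(q)$-vector space that satisfies the modular law is determined by its values at those $\bm$ for which $G_\bm$ is a disjoint union of complete graphs.
\end{thm}

\section{The twisted trace}\label{sec:trace}

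Throughout this section we fix $\zeta\in\CC^\times$. All morphisms are homogeneous, and sums over objects are taken over a small model of the category in question.

\begin{defn}\label{def:N}
Let $b\in\cB(\alpha,\alpha)$. We define $N(b)$ to be the quotient of the graded vector space
\[
\bigoplus_{\mu\in\Lambda}\ \bigoplus_{Z\in\cB(\alpha,\mu)}\Hom^\bullet(Z,bZ)
\]
by the relations
\begin{equation}\label{eqn:rel}
\bigl[(\id_b\otimes g)\circ f\bigr]=\zeta^{\deg g}\,[f\circ g]
\end{equation}
for all $f\in\Hom^\bullet(Z,bZ')$ and $g\in\Hom^\bullet(Z',Z)$. Here $[f]$ denotes the class of $f$.
\end{defn}

\begin{lem}\label{lem:span}
Let $b,b'\in\cB(\alpha,\alpha)$.
\begin{enumerate}
\item[(a)] The space $N(b)$ is spanned by the classes of maps $B_x\to bB_x$. In particular, it is finite-dimensional in each degree and zero in very negative degrees.
\item[(b)] $N(b\oplus b')=N(b)\oplus N(b')$ and $N(b\langle k\rangle)=N(b)\langle k\rangle$.
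\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $f:Z\to bZ$. By Proposition \ref{prop:soergel} (a), we can write $\id_Z=\sum_i\iota_i\circ\rho_i$ with $\iota_i:B_{x_i}\to Z$ and $\rho_i:Z\to B_{x_i}$. Then \eqref{eqn:rel} gives
\[
[f]=\sum_i\bigl[(\id_b\otimes\iota_i)\circ(\id_b\otimes\rho_i)\circ f\bigr]
=\sum_i\zeta^{\deg\iota_i}\bigl[(\id_b\otimes\rho_i)\circ f\circ\iota_i\bigr].
\]
There are only finitely many $B_x$, so the second claim follows.

(b) Both the generators and the relations split along a direct sum decomposition of $b$. A shift of $b$ changes the degree of $f$, while the scalar in \eqref{eqn:rel} involves only the degree of $g$.
\end{proof}

Let $\cA=\bigoplus_{\la\in\Lambda}N(\one_\la)$. It is spanned by the classes $[a]$ of endomorphisms $a\in\End^\bullet(U)$, for $U\in\cB(\la,\mu)$. For $f:Z\to bZ$ and $a\in\End^\bullet(U)$ we set
\begin{equation}\label{eqn:action}
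[f]\cdot[a]=[\,f\otimes a:ZU\to bZU\,]
\end{equation}
if the product $ZU$ is defined, and $[f]\cdot[a]=0$ otherwise.

\begin{lem}\label{lem:module}
Formula \eqref{eqn:action} makes $\cA$ a graded algebra and $N(b)$ a graded right $\cA$-module. The classes $\epsilon_\la=[\id_{\one_\la}]$ are orthogonal idempotents with sum $1$, and $N(\one_\la)=\epsilon_\la\cA$. The identifications in Lemma \ref{lem:span} (b) are $\cA$-linear.
\end{lem}

\begin{proof}
Tensoring the relation \eqref{eqn:rel} for $(f,g)$ with $a$ gives the relation for $(f\otimes a,\ g\otimes\id_U)$. Next let $a:U\to U'$ and $g:U'\to U$. Tensoring $f:Z\to bZ$ with the relation for $(a,g)$ gives the relation for $(f\otimes a,\ \id_Z\otimes g)$. Tensoring with an identity does not change degrees, so \eqref{eqn:action} is well defined.

The associativity and unit isomorphisms of the tensor product have degree zero. By \eqref{eqn:rel}, conjugating by them does not change a class. The remaining claims follow.
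\end{proof}

We next map $\cA$ to the Schur algebra. Let $U=\bigoplus_iB_{x_i}\langle k_i\rangle$ and $a\in\End^\bullet(U)$. If $\deg a=0$, then the diagonal components $a_{ii}$ are scalars by Proposition \ref{prop:soergel} (c), and we put
\[
\tau(a)=\sum_i\zeta^{k_i}\,a_{ii}\,[B_{x_i}]\ \in\ \cS_\zeta .
\]
If $\deg a\neq0$, we put $\tau(a)=0$.

\begin{lem}\label{lem:tau}
The map $\tau$ induces an algebra homomorphism $\cA\to\cS_\zeta$ with $\tau(\epsilon_\la)=1_\la$.
\end{lem}

\begin{proof}
Let $U'=\bigoplus_jB_{x'_j}\langle k'_j\rangle$, and let $g:U'\to U$ and $f:U\to U'$. We claim that
\begin{equation}\label{eqn:taucyc}
\tau(g\circ f)=\zeta^{\deg g}\,\tau(f\circ g).
\end{equation}
Put $k=\deg g$. Both sides vanish unless $\deg f=-k$, so assume this. As a map $B_{x'_j}\to B_{x_i}$ between unshifted bimodules, the component $g_{ij}$ has degree $k+k'_j-k_i$. The component $f_{ji}$ has the opposite degree. By Proposition \ref{prop:soergel} (c), one of the two is zero unless $x_i=x'_j$ and $k_i=k'_j+k$, in which case both are scalars. Summing over these pairs $(i,j)$, we find
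\[
\tau(g\circ f)=\sum\zeta^{k_i}g_{ij}f_{ji}[B_{x_i}]
=\zeta^k\sum\zeta^{k'_j}f_{ji}g_{ij}[B_{x'_j}]=\zeta^k\tau(f\circ g).
\]
This proves \eqref{eqn:taucyc}. Taking $g$ to be an isomorphism of degree zero shows that $\tau$ does not depend on the decomposition of $U$. Hence $\tau$ is a well-defined linear map on $\cA$.

By Lemma \ref{lem:span} (a), it is enough to check multiplicativity on $a\in\End^d(B_x)$ and $a'\in\End^{d'}(B_y)$ with $B_xB_y$ defined. We may assume $d,d'\ge0$, by Proposition \ref{prop:soergel} (c). If $d+d'>0$, then $\tau(a\otimes a')$ and $\tau(a)\tau(a')$ are both zero. If $d=d'=0$, we may take $a$ and $a'$ to be identities. For any $U$, the element $\tau(\id_U)$ is the specialization of $[U]$ at $v=\zeta$. So the claim is the equality $[B_xB_y]=[B_x]*[B_y]$. The same observation gives $\tau(\epsilon_\la)=1_\la$.
\end{proof}

The following property is the reason for the definition of $N(b)$.

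\begin{prop}[Cyclic property]\label{prop:cyclic}
For $X\in\cB(\alpha,\beta)$ and $Y\in\cB(\beta,\alpha)$, the graded $\cA$-modules $N(XY)$ and $N(YX)$ are isomorphic.
\end{prop}

\begin{proof}
Given $f:Z\to XYZ$, the map $\id_Y\otimes f$ goes from $YZ$ to $YX(YZ)$. We define
\[
\Phi:N(XY)\to N(YX),\qquad \Phi[f]=[\id_Y\otimes f].
\]
It takes the relation \eqref{eqn:rel} for $(f,g)$ to the relation for $(\id_Y\otimes f,\ \id_Y\otimes g)$, so it is well defined. It preserves degrees, and it commutes with \eqref{eqn:action}. In the same way we define $\Psi:N(YX)\to N(XY)$ by $\Psi[f']=[\id_X\otimes f']$.

Write $b=XY$, so that $\Psi\Phi[f]=[\id_b\otimes f]$. Apply \eqref{eqn:rel} to the pair $(\id_{bZ},f)$. That is, the role of $g$ is played by $f:Z\to bZ$, and the role of $f$ by the identity map from the object $bZ$ to $b\cdot Z$. This gives
\[
[\id_b\otimes f]=\zeta^{\deg f}[f].
\]
Thus $\Psi\Phi$ is multiplication by $\zeta^d$ in degree $d$, and by symmetry so is $\Phi\Psi$. Since $\zeta\ne0$, the map $\Phi$ is an isomorphism.
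\end{proof}

\section{Young expansion of Kazhdan--Lusztig characters}\label{sec:young}

\subsection{Positivity on modules of the Schur algebra}

Let $L$ be a finite-dimensional left $\cS_\zeta$-module. Through $\tau$ it becomes a graded $\cA$-module concentrated in degree zero. For $b\in\cB(\alpha,\alpha)$, we define the graded vector space
\[
T_L(b)=N(b)\otimes_{\cA}L .
\]
For $w\in S_n$, let $B_w\in\cB(\varpi,\varpi)$ be the indecomposable bimodule with class $C'_w$.

\begin{thm}\label{thm:module}
For every $\zeta\in\CC^\times$, every finite-dimensional $\cS_\zeta$-module $L$ and every $w\in S_n$,
\[
\langle F_w,\ \ch L\rangle=v^{\ell(w)}\sum_{d\in\ZZ}\dim T_L(B_w)_d\;v^d .
\]
In particular, $\langle F_w,\ch L\rangle\in\NN[q]$.
\end{thm}

\begin{proof}
The space $T_L(b)$ is a quotient of $N(b)\otimes_\CC L$. By Lemma \ref{lem:span} (a), its graded dimension
\[
t(b)=\sum_d\dim T_L(b)_d\,v^d
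\]
is a well-defined element of the field $\QQ((v))$. By Lemma \ref{lem:span} (b), the function $t$ induces a $\ZZ[v^{\pm1}]$-linear map on each $\cS(\alpha,\alpha)$. Proposition \ref{prop:cyclic} and bilinearity give
\begin{equation}\label{eqn:trace}
t(x*y)=t(y*x)\qquad\text{for } x\in\cS(\alpha,\beta),\ y\in\cS(\beta,\alpha).
\end{equation}
By Lemmas \ref{lem:module} and \ref{lem:tau}, we have $T_L(\one_\mu)=\epsilon_\mu\cA\otimes_\cA L=1_\mu L$, in degree zero. Hence
\begin{equation}\label{eqn:unit}
t(1_\mu)=\dim(1_\mu L).
\end{equation}

By \eqref{eqn:trace}, the restriction of $t$ to $\cH=\cS(\varpi,\varpi)$ is a trace. Therefore
\[
t|_\cH=\sum_{\nu\vdash n}t_\nu\,\chi^\nu\qquad\text{for some } t_\nu\in\QQ((v)).
\]
To find the $t_\nu$, let $x$ and $y$ be the element $C'_\mu$, regarded as lying in $\cS(\mu,\varpi)$ and in $\cS(\varpi,\mu)$, respectively. Then $x*y=\pi_\mu1_\mu$, while $y*x$ is the element $C'_\mu$ of $\cH$. From \eqref{eqn:trace}, \eqref{eqn:unit} and \eqref{eqn:kostka} we obtain
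\[
\pi_\mu\dim(1_\mu L)=\sum_\nu t_\nu\,\chi^\nu(C'_\mu)=\pi_\mu\sum_\nu t_\nu K_{\nu\mu}
\]
for all $\mu\in\Lambda$. This says that $\sum_\nu t_\nu s_\nu=\ch L$. Consequently
\[\langle F_w,\ch L\rangle=\sum_\nu t_\nu\,\chi^\nu\bigl(v^{\ell(w)}C'_w\bigr)=v^{\ell(w)}\,t(B_w).
\]
The left side lies in $\ZZ[q]$, and the right side has nonnegative coefficients.
\end{proof}

\begin{thm}\label{thm:main}
For every $w\in S_n$ and every $e\ge2$,
\[
F_w=\sum_{\nu\vdash n}a^{(e)}_{w,\nu}(q)\,y^{(e)}_\nu\qquad\text{with } a^{(e)}_{w,\nu}(q)\in\NN[q].
\]
\end{thm}

\begin{proof}
By \eqref{eqn:young}, we have $a^{(e)}_{w,\nu}(q)=\langle F_w,\ch L^{(e)}(\nu)\rangle$. Apply Theorem \ref{thm:module} with $\zeta=\exp(\pi\sqrt{-1}/e)$.
\end{proof}

\begin{rem}
In terms of the coefficients in Conjecture \ref{conj:haiman}, Theorem \ref{thm:module} says that
\[
\sum_{\la\vdash n}\dim(1_\la L)\,\phi^\la_w(q)\in\NN[q].
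\]
The conjecture asks for this inequality with an arbitrary nonnegative function of $\la$ in place of $\dim(1_\la L)$. Haiman's theorem allows the weight multiplicities of $GL_n(\CC)$-modules. Theorem \ref{thm:module} allows those of modules at any root of unity, which can be much sparser.
\end{rem}

\subsection{Explicit inequalities}

Let $\zeta^2$ be a primitive $e$th root of unity. We use two standard families of polynomial modules for quantum $GL_n$; see \cite[Chapter 3]{Don}.
\begin{itemize}
\item The Frobenius twist of the irreducible $GL_n(\CC)$-module of highest weight $\nu$ has character $s_\nu(x_1^e,x_2^e,\dots)$.
\item The $e$th powers of the generators of the quantum symmetric algebra span a submodule, namely the Frobenius twist of the natural module. The degree $r$ part of the quotient by the ideal that they generate has character
\[
G^{(e)}_r=\sum_{\la\vdash r,\ \la_1<e}m_\la .
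\]
\end{itemize}
For a partition $\la$, put $\lfloor\la/e\rfloor=(\lfloor\la_1/e\rfloor,\lfloor\la_2/e\rfloor,\dots)$. We agree that $K_{\nu\mu}=0$ if $|\nu|\ne|\mu|$.

\begin{cor}\label{cor:explicit}
Let $w\in S_n$ and $e\ge2$. For every partition $\nu$,
\[
\sum_{\la\vdash n}K_{\nu,\lfloor\la/e\rfloor}\,\phi^\la_w(q)\ \in\ \NN[q].
\]
In particular, for every $k\ge0$, the sum of the $\phi^\la_w(q)$ over each of the following sets of partitions of $n$ lies in $\NN[q]$:
\begin{enumerate}
\item[(a)] the partitions with $\la_1<e$;
\item[(b)] the partitions with $\la_1\ge e$;
\item[(c)] the partitions with $\sum_i\lfloor\la_i/e\rfloor=k$;
\item[(d)] the partitions with $\la_1<2e$ that have exactly $k$ parts of size at least $e$.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume that $r=n-e|\nu|\ge0$, since otherwise the sum is zero. The tensor product of the two modules above is an $\cS_\zeta$-module $L$ with character $G^{(e)}_r\cdot s_\nu(x_1^e,x_2^e,\dots)$. Dividing each exponent by $e$ with remainder shows that
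\[
\ch L=\sum_{\la\vdash n}K_{\nu,\lfloor\la/e\rfloor}\,m_\la .
\]
So the first claim follows from Theorem \ref{thm:module}. The choices $\nu=(k)$ and $\nu=(1^k)$ give (c) and (d). Part (a) is (c) with $k=0$, and (b) is the sum of (c) over all $k\ge1$.
\end{proof}

\begin{example}
For $n=4$, part (a) with $e=3$ and with $e=4$ says that the virtual characters
\[
\chi^{(2,2)}-\chi^{(1,1,1,1)}\qquad\text{and}\qquad\chi^{(3,1)}-\chi^{(2,1,1)}+\chi^{(1,1,1,1)}
\]
take values in $\NN[v^{\pm1}]$ on every $C'_w$. Neither is a consequence of Schur positivity.
\end{example}

\section{Permutation bases for Hessenberg varieties}\label{sec:hess}

In this section we fix a prime $p$. By a \emph{lattice} we mean a $\ZZ_pS_n$-module that is free of finite rank over $\ZZ_p$. Lattices satisfy the Krull--Schmidt theorem \cite[\S6]{CR}, so their split Grothendieck group $\mathcal K$ is free on the indecomposable ones. For a variety $Y$ whose cohomology carries a monodromy action of $S_n$, we write
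\[
[Y]=\sum_d\bigl[H^{2d}(Y;\ZZ_p)\bigr]\,q^d\ \in\ \mathcal K[q].
\]
For a commutative ring $A$, let $M^\la_A$ be the permutation module $A[S_n/S_\la]$.

\subsection{The linear relation for lattices}

The geometry in the next proof is the blow-up description of the modular law due to Kiem and Lee \cite{KL}. We include the argument because we need a direct sum decomposition over $\ZZ_p$, and not only an equality of characters.

\begin{prop}\label{prop:lattice}
The function $\bm\mapsto[\Hess(s,\bm)]$ satisfies the modular law in $\mathcal K[q]$.
\end{prop}

\begin{proof}
Taking annihilators identifies $\Hess(s,\bm)$ with $\Hess(s^T,\bm^t)$, and $s\mapsto s^T$ preserves eigenvalues. Hence $[\Hess(s,\bm)]=[\Hess(s,\bm^t)]$. It therefore suffices to treat a triple $(\bm_0,\bm_1,\bm_2)$ built from $i$ and $j$ as in Definition \ref{def:triple}. Note that $\bm_1(j)=\bm_1(j+1)>j$ forces $i<j$. Put $Y_k=\Hess(s,\bm_k)$, so that $Y_0\subset Y_1\subset Y_2$.

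Neither $\bm_0$ nor $\bm_2$ takes the value $j$, and the condition on $sV_j$ follows from the condition on $sV_{j+1}$. So in $Y_0$ and $Y_2$, the subspace $V_j$ can be chosen freely between $V_{j-1}$ and $V_{j+1}$. Forgetting $V_j$ exhibits $Y_0$ and $Y_2$ as projectivized rank two bundles over smooth projective varieties $P_0\subset P_2$, where $P_0$ has codimension two.

All these varieties, and all the maps below, vary in families over $\mathcal U$. So the induced maps on cohomology commute with the monodromy, and the Chern classes of tautological bundles are invariant. The projective bundle formula shows that the monodromy on $P_0$ and $P_2$ factors through $S_n$, and that
\begin{equation}\label{eqn:bundle}
[Y_0]=(1+q)[P_0],\qquad[Y_2]=(1+q)[P_2].
\end{equation}

Consider the map $\pi:Y_1\to P_2$ that forgets $V_j$. Its fiber consists of the choices of $V_j$ that contain $sV_i$. At every point of $P_2$ we have $sV_{i-1}\subseteq V_{j-1}$ and $sV_i\subseteq V_{j+1}$. Outside $P_0$, the only choice is therefore $V_j=V_{j-1}+sV_i$, and over $P_0$ every choice is allowed. Thus $\pi$ is an isomorphism over $P_2\setminus P_0$, and $\pi^{-1}(P_0)=Y_0$. The resulting isomorphism $H^*(P_2,P_0)\cong H^*(Y_1,Y_0)$ gives a long exact sequence
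\[
\cdots\to H^k(P_2)\to H^k(Y_1)\oplus H^k(P_0)\to H^k(Y_0)\to H^{k+1}(P_2)\to\cdots
\]
with coefficients in $\ZZ_p$.

The varieties $Y_1$ and $P_2$ are smooth and projective of the same pure dimension, and $\pi$ is an isomorphism over a dense open subset of $P_2$. So the Gysin map satisfies $\pi_*\pi^*=\id$. The sequence therefore breaks into short exact sequences, each of which is split equivariantly by $\pi_*$. We conclude that $[Y_1]+[P_0]=[P_2]+[Y_0]$, that is,
\[
[Y_1]=[P_2]+q[P_0].
\]
Multiplying by $1+q$ and using \eqref{eqn:bundle} completes the proof.
\end{proof}

\subsection{The decomposition into permutation modules}

\begin{thm}\label{thm:hess}
Let $A$ be $\ZZ_p$ for a prime $p$, or any field. For every Hessenberg function $\bm$ and every $d$, there is an isomorphism of $AS_n$-modules
\[
H^{2d}(\Hess(s,\bm);A)\ \cong\ \bigoplus_{\la\vdash n}\bigl(M^\la_A\bigr)^{\oplus c_{\la,d}(\bm)} .
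\]
In particular, $H^*(\Hess(s,\bm);A)$ has a homogeneous basis that is permuted by the dot action, with Young subgroups as stabilizers.
\end{thm}

\begin{proof}
First let $A=\ZZ_p$. Consider the two functions
\[
f(\bm)=[\Hess(s,\bm)],\qquad f'(\bm)=\sum_{\la,d}c_{\la,d}(\bm)\,q^d\,[M^\la_{\ZZ_p}].
\]
They satisfy the modular law, by Proposition \ref{prop:lattice} and Theorem \ref{thm:AN} respectively.

Suppose that $G_\bm$ is a disjoint union of complete graphs of sizes $\gamma_1,\dots,\gamma_r$. Then $X_{G_\bm}(\bx;q)=\prod_k[\gamma_k]_q!\,e_{\gamma_k}$. The variety $\Hess(s,\bm)$ consists of the flags for which every $V_{\gamma_1+\dots+\gamma_k}$ is spanned by eigenvectors. It has one component for each ordered partition of the eigenvalues into blocks of sizes $\gamma_1,\dots,\gamma_r$, and each component is a product of flag varieties. One fixed set of monomials in the classes $c_1(V_l/V_{l-1})$ gives an integral basis for the cohomology of every component. The monodromy fixes these classes and permutes the components. Hence
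\[
f(\bm)=\prod_k[\gamma_k]_q!\cdot[M^\gamma_{\ZZ_p}]=f'(\bm).
\]

By Theorem \ref{thm:AN}, we have $f=f'$ in $\mathcal K\otimes\QQ(q)$. Since $\mathcal K$ is free, the equality holds in $\mathcal K[q]$. By Theorem \ref{thm:OA}, each coefficient of $f'(\bm)$ is the class of an actual direct sum of permutation lattices. The Krull--Schmidt theorem now gives the isomorphism over $\ZZ_p$.

The integral cohomology is torsion free, so it commutes with base change. Reduction modulo $p$ then gives the result over every field of characteristic $p$. Over a field of characteristic zero, it follows by comparing characters.
\end{proof}

\begin{rem}
Theorem \ref{thm:hess} says that $H^{2d}(\Hess(s,\bm);\ZZ)$ lies in the genus of a permutation lattice. We do not claim that it is itself a permutation lattice, and the proof does not produce an explicit basis.
\end{rem}

\section{Appendix}

We compare the positivity conditions for $n=3$. For $e=2$, the simple modules have the characters
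\[
p_2p_1=s_3-s_{111},\qquad s_{21},\qquad s_{111}.
\]
For $e=3$, they have the characters
\[
p_3=s_3-s_{21}+s_{111},\qquad G^{(3)}_3=s_{21}-s_{111},\qquad s_{111}.
\]
Let $F=a\,s_3+b\,s_{21}+c\,s_{111}$. Schur positivity says that $a,b,c\ge0$. Young positivity for all $e$ adds the inequalities
\[
a\ge c,\qquad a\ge b-c,\qquad b\ge c .
\]
On the other hand, $h$-positivity is equivalent to
\[
c\ge0,\qquad a\ge b-c,\qquad b\ge2c .
\]
Thus $s_3+s_{21}+s_{111}=h_3-h_{21}+h_{111}$ is $y^{(e)}$-positive for every $e$ without being $h$-positive. Theorem \ref{thm:main} removes the obstruction to Conjecture \ref{conj:haiman} at each root of unity separately. A proof of the conjecture needs further information about the functions $F_w$.

\end{document}
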